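\documentclass[reqno]{amsart}
\usepackage{amssymb}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{corollary}[theorem]{Corollary}
\newtheorem{proposition}[theorem]{Proposition}
\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}
\theoremstyle{remark}
\newtheorem{remark}[theorem]{Remark}
\numberwithin{equation}{section}

\newcommand{\E}{\mathcal{E}}
\newcommand{\Ei}{\mathcal{E}^{\infty}}
\newcommand{\F}{\mathcal{F}}
\newcommand{\D}{\mathcal{D}}
\newcommand{\T}{\mathcal{T}}
\newcommand{\CC}{\mathbb{C}}
\newcommand{\CL}[1]{\mathcal{C}^{#1}\Lambda}
\newcommand{\CDiff}{\mathcal{C}\mathrm{Diff}}
\newcommand{\Dv}{\mathrm{D^v}}
\newcommand{\hd}{\bar d}
\newcommand{\hH}{\bar H}
\newcommand{\hL}{\bar\Lambda}
\newcommand{\fu}{\mathfrak{u}}
\newcommand{\fp}{\mathfrak{p}}
\newcommand{\fq}{\mathfrak{q}}
\DeclareMathOperator{\gr}{gr}
\DeclareMathOperator{\Ext}{Ext}
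\DeclareMathOperator{\Tor}{Tor}
\DeclareMathOperator{\Hom}{Hom}
\DeclareMathOperator{\Sym}{Sym}
\DeclareMathOperator{\coker}{coker}

\begin{document}

\title{Darboux invariants and a sharp form of the $k$-line theorem}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
By the $k$-line theorem, the term $E_1^{p,q}$ of the Vinogradov
$\mathcal{C}$-spectral sequence is zero for $p>0$ and $q\le n-k$. We prove that
at generic points it is zero for $q<\min\{\rho,\,n-k+\lceil p/2\rceil\}$, where
the integer $\rho$ is determined by the Darboux invariants of the equation. This
bound is optimal for all $n$, $k$, $\rho$, and $p$. For every analytic equation
and all large $p$, the lowest line that is nonzero at generic points is exactly
$q=\rho$. A vanishing theorem for Krasil'shchik's $\mathcal{C}$-cohomology is
also obtained.
\end{abstract}

\maketitle

\section*{Introduction}

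Let $\E$ be a system of differential equations with $n$ independent variables.
The term $E_1^{p,q}$ of its Vinogradov $\mathcal{C}$-spectral sequence is the
$q$-th horizontal cohomology group with coefficients in the Cartan $p$-forms.
Conservation laws and presymplectic structures are elements of such groups. The
main general fact about them is the \emph{$k$-line theorem}: if the
compatibility complex of the linearization of $\E$ has $k$ terms, then
\[E_1^{p,q}=0\quad\text{for $p>0$ and $q\le n-k$.}\]
It is due to Vinogradov \cite{Vin} for $k=2$, to Tsujishita \cite{Tsu} for
$p=1$, and in the above form to Verbovetsky \cite{Verb}. A related theorem was
proved by Bryant and Griffiths \cite{BG}.

This range does not depend on $p$, and for special classes of equations more is
known. One has $E_1^{p,n-1}=0$ for $p\ge3$ for scalar evolution equations of
order at least two \cite[Section~3.2]{Verb}. Gessler \cite{Ges} proved the same
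for determined systems under nondegeneracy conditions on the symbol, in
particular for nondegenerate evolution systems (see also \cite{KKV}). The symbol
alone, however, does not decide the matter. For a scalar second order hyperbolic
equation in the plane, Anderson and Kamran \cite{AK} showed that $E_1^{p,1}=0$
for $p\ge3$ if the sequences of Laplace invariants do not terminate, whereas
Darboux integrable equations have nonzero classes for all $p$. Termination was
related to Darboux integrability in \cite{AJ,SZ}. Froehlich \cite{Fro} studied a
class of hyperbolic systems in three variables by the same method (see
Remark~\ref{rem:fro}).

We find the vanishing range for an arbitrary system. It involves one more
integer, the \emph{Darboux index} $\rho$, with $n-k+1\le\rho\le n$. For an
analytic system, $\rho$ is the least $r$ for which there exist, locally, complex
functions $I_0,\dots,I_r$ of the variables and their derivatives such that on
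the equation
\[dI_0\wedge\dots\wedge dI_r\ne0,\qquad \hd I_0\wedge\dots\wedge\hd I_r=0.\]
Thus the functions are independent but become dependent on every solution. Put
\begin{equation*}
\nu_p=\min\{\rho,\ n-k+\lceil p/2\rceil\}.\tag{$*$}
\end{equation*}
Our main result (Theorem~\ref{thm:main}) is that \emph{$E_1^{p,q}$ vanishes at
generic points for $q<\nu_p$}, and that on the line $q=n-k+1$ this vanishing
holds everywhere. For $p=1,2$ the range is that of the $k$-line theorem. After
that, one line is gained each time $p$ increases by two, until the line $q=\rho$
is reached. The result is sharp in three respects.
\begin{enumerate}
\item For \emph{every} analytic system and every $p$ with $\nu_p=\rho$, the term
$E_1^{p,\rho}$ is nonzero at generic points of some open set.
\item For all $n$, $k$, $\rho$ there is a system for which $E_1^{p,\nu_p}$ is
nonzero at generic points for all $p\ge1$.
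\item For smooth systems, the restriction to generic points is necessary already
on the line $q=n-k+2$. It can be removed under a pointwise condition on the
symbol (Theorem~\ref{thm:symb}).
\end{enumerate}
In particular, an analytic system with $k=2$ has local nonzero classes in
$E_1^{p,n-1}$ for some $p\ge3$ if and only if it has $n$ independent functions
that become dependent on every solution. No assumption is made on its order,
type, or characteristics.

The Laplace transformation is not available in this generality. We replace it by
an inequality of Cauchy--Davenport type for modules over a ring of differential
operators (Theorem~\ref{thm:cd}): tensoring with the Cartan forms raises the
least dimension of a submodule, as long as this dimension is below $\rho$. Its
proof uses Gabber's theorem on the involutivity of characteristics \cite{Gab}.

Section~\ref{sec:prel} reduces questions about generic points to algebra over a
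differential field. Section~\ref{sec:tens} contains the inequality and its
cohomological consequences. The main theorems and the examples are in
Section~\ref{sec:appl}.

\section{$\mathcal{C}$-modules at generic points}\label{sec:prel}

\subsection{Differential equations}

We use the notation of \cite{Verb}. The infinite prolongation $\Ei$ is assumed
to be regular; in particular, it is the inverse limit of a tower of
finite-dimensional manifolds $\E_l$ and surjective submersions over the
$n$-dimensional base. An \emph{open set} is the preimage of an open subset of
some $\E_l$. Functions and forms on it are smooth and of finite order. They are
taken complex-valued, which does not affect the vanishing of cohomology. We call
$\E$ \emph{analytic} if the tower and the Cartan distribution are real analytic;
cohomology is still computed with smooth forms.

Let $\F$ be the algebra of functions, $\CL{p}^p$ the module of Cartan $p$-forms,
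and $\hL^q$ the module of horizontal $q$-forms. A Cartan vector field $X$ acts
on $\CL{p}^p$ by the Lie derivative. For an open set $U$ we write
$E_1^{p,q}(U)=\hH^q(\CL{p}^p|_U)$. We suppose that $\CL{}^1\neq0$.

Assume that the linearization $\ell_F$ has a compatibility complex
\[P_0\xrightarrow{\ell_F}P_1\to\dots\to P_{k-1}\to0,\qquad k\le n.\]
(For $k>n$, see Remark~\ref{rem:hyp}.) Then, over every open set, the sequence
\begin{equation}\label{eq:res}
0\to\CDiff(P_{k-1},\F)\to\dots\to\CDiff(P_0,\F)\to\CL{}^1\to0
\end{equation}
is exact. By \cite[Section~3.1]{Verb}, for $Q=\CL{p}^p$ there are isomorphisms,
compatible with restriction to open sets,
\begin{equation}\label{eq:verb}
\hH^{n-i}(\CL{}^1\otimes Q)=H_i(\hat P_\bullet\otimes Q),\qquad
\hH^i(\Dv(Q))=H^i(P_\bullet\otimes Q),
\end{equation}
where $\hat P_\bullet$ is the adjoint complex. The groups $\hH^i(\Dv(\CL{p}^p))$
form the $\mathcal{C}$-cohomology of Krasil'shchik \cite{Kras}.

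\begin{definition}
A cohomology class on an open set $U$ is \emph{generically trivial} if every
nonempty open subset of $U$ contains a nonempty open set on which the class is
zero. It is \emph{nowhere trivial} if it is nonzero on every nonempty open
subset of $U$.
\end{definition}

\begin{definition}
An \emph{invariant pair of corank $r$} on a nonempty open set consists of an
involutive subbundle $\T$ of rank $n-r$ in the complexified Cartan distribution
and a nonzero subbundle $W\subset\CL{}^1$ of finite rank, such that $L_XW\subset
W$ for all $X\in\T$. The \emph{Darboux index} $\rho=\rho(\E)$ is the least
corank of an invariant pair on any nonempty open set.
\end{definition}

Since $\T=0$ is allowed, $\rho\le n$. The relative invariant contact forms of
\cite{AK} give invariant pairs with $W$ of rank one.

\subsection{Modules over a differential field}

Let $K$ be a field of characteristic zero with $n$ commuting derivations, which
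may be dependent or zero. Let $\D=\D_K$ be the ring generated by $K$ and
commuting symbols $\partial_1,\dots,\partial_n$ with $\partial_ia-a\partial_i=
\partial_i(a)$. Filtering by order, we get $\gr\D=K[\xi_1,\dots,\xi_n]$ with the
Poisson bracket
\[\{f,g\}=\sum_i\Bigl(\frac{\partial f}{\partial\xi_i}\,\partial_ig
-\partial_if\,\frac{\partial g}{\partial\xi_i}\Bigr),\]
where $\partial_i$ acts on the coefficients. Modules are left $\D$-modules
unless stated otherwise. Tensor products are over $K$, with $\partial_i$ acting
by the Leibniz rule. The horizontal (de~Rham) cohomology of a module $L$ is
$\hH^q(L)=\Ext^q_\D(K,L)$. For a differential extension $K'\supset K$ we put
$L_{K'}=K'\otimes L=\D_{K'}\otimes_\D L$.

For a finitely generated module $A$, let $\dim A$ be the Krull dimension of
$\gr A$ for a good filtration, with $\dim0=-\infty$. On modules of dimension at
most $r$, the multiplicity $e(A)$ in dimension $r$ is additive in exact
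sequences, and so is the length of $\gr A$ at a prime ideal of dimension $r$.
Neither depends on the filtration. The integer $e(A)$ is zero exactly when $\dim
A<r$, and it is unchanged by extension of $K$.

We need two known facts. First, $\D$ is Noetherian of global dimension at most
$n$, and for every finitely generated left or right module $A$,
\begin{equation}\label{eq:ausl}
\Ext^i_\D(A,\D)=0\ \text{ for }i<n-\dim A,\qquad \dim\Ext^i_\D(A,\D)\le n-i.
\end{equation}
This holds because $\gr\Ext^i_\D(A,\D)$ is a subquotient of $\Ext^i_{K[\xi]}(\gr
A,K[\xi])$; see \cite[Chapter~2]{Bjo}. The second fact is the following.

\begin{theorem}[Gabber \cite{Gab}]\label{thm:gab}
Let $\mathcal{R}$ be a positively filtered $\mathbb{Q}$-algebra such that
$\gr\mathcal{R}$ is commutative and Noetherian, and let $A$ be an
$\mathcal{R}$-module with a good filtration. Then the radical of the annihilator
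of $\gr A$, and hence each minimal prime of $\gr A$, is closed under the Poisson
bracket.
\end{theorem}

For an arbitrary module $L\ne0$ put
\begin{align*}
\mu(L)&=\min\{\dim A: 0\ne A\subset L\text{ finitely generated}\},\\
\delta(L)&=n-(\text{flat dimension of }L),
\end{align*}
and let $\mu(0)=\delta(0)=\infty$. The next lemma collects standard homological
algebra.

\begin{lemma}\label{lem:depth}
Let $L$ and $Q$ be modules.
\begin{enumerate}
\item $\delta(L\otimes Q)\ge\delta(L)$.
\item If $A$ is finitely generated and $q+\dim A<\delta(L)$, then
$\Ext^q_\D(A,L)=0$. In particular, $\mu(L)\ge\delta(L)$, and $\hH^q(L)=0$ for
$q<\delta(L)$.
\item If $I$ is injective, then $\delta(I)\ge\mu(I)$.
\item $\mu(L\otimes Q)\ge\mu(L)$, and $\mu(L_{K'})\ge\mu(L)$ for every
differential extension $K'$.
\end{enumerate}
\end{lemma}

\begin{proof}
(1) The module $\D\otimes Q$ is free on the elements $1\otimes q_j$, where
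$\{q_j\}$ is a $K$-basis of $Q$. Flat modules are direct limits of free ones, so
tensoring with $Q$ takes flat resolutions to flat resolutions.

(2) Since $A$ has a finite resolution by finitely generated projective modules,
there is a spectral sequence $\Tor_j^\D(\Ext^i_\D(A,\D),L)\Rightarrow
\Ext_\D^{i-j}(A,L)$. Its nonzero terms have $i\ge n-\dim A$ and $j\le
n-\delta(L)$.

(3) For a finitely generated right module $B$ we have $\Tor_j^\D(B,I)=
\Hom_\D(\Ext^j_\D(B,\D),I)$. By \eqref{eq:ausl}, this is zero if $n-j<\mu(I)$.

(4) Let $I$ be the injective hull of $L$, so that $\mu(I)=\mu(L)$. By (1)--(3),
\[\mu(L\otimes Q)\ge\mu(I\otimes Q)\ge\delta(I\otimes Q)\ge\delta(I)\ge\mu(L).\]
The ring $\D_{K'}$ is a free right $\D$-module, so $\delta(I_{K'})\ge\delta(I)$,
and the same chain of inequalities applies to $L_{K'}\subset I_{K'}$.
\end{proof}

\subsection{The Darboux index of a module}

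Let $K$ be algebraically closed. A $K$-subspace $\T\subset\bigoplus_iK\partial_i$
is \emph{involutive} if it is closed under commutators in $\D$. For a module
$V\ne0$, let $\rho(V)$ be the least $r$ such that $\T W\subset W$ for some
involutive $\T$ of dimension $n-r$ and some finite-dimensional subspace $0\ne
W\subset V$. For such a pair, filter $\D W$ starting from $W$. The graded module
is annihilated by $\T$, so $\dim\D W\le r$. Hence
\begin{equation}\label{eq:chain}
\delta(V)\le\mu(V)\le\rho(V)\le n.
\end{equation}

The following lemma produces invariant pairs from much weaker data. For a
subspace $W\subset V$, the operator $\partial_i$ induces a $K$-linear map
$\bar\partial_i\colon W\to V/W$.

\begin{lemma}\label{lem:desc}
Let $\kappa\supset K$ be a field and $\Xi\subset\kappa\otimes V$ a nonzero
finite-dimensional $\kappa$-subspace. Let $W\subset V$ be the smallest
$K$-subspace with $\Xi\subset\kappa\otimes W$. Suppose that for some
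$\kappa$-subspace $Y\subset\kappa^n$ of dimension $n-r$,
\[\sum_iy_i\bar\partial_i\omega=0\ \text{ in }\kappa\otimes(V/W)\qquad
\text{for all }y\in Y,\ \omega\in\Xi.\]
Then $\rho(V)\le r$.
\end{lemma}

\begin{proof}
Identify $K^n$ with $\bigoplus_iK\partial_i$. Let $\T_0$ be the smallest subspace
with $Y\subset\kappa\otimes\T_0$, and $\T$ the smallest involutive subspace
containing $\T_0$. Then $\dim\T\ge n-r$. A basis of $\T$ in reduced echelon form
consists of commuting elements. Therefore $K$ and $\T$ generate a ring $\D'$ of
the same kind as $\D$, with $\gr\D'=\Sym\T$. Filter $\D'W$ starting from $W$,
and let $G$ be the graded module. It is generated by $G_0=W$, and $G_1\subset
V/W$. The hypothesis says that $y\omega=0$ in $\kappa\otimes G$.

Let $\fq$ be a minimal prime of $G$, with residue field $K(\fq)$. There is a
nonzero homomorphism of $\Sym\T$-modules $\psi\colon G\to K(\fq)$. It is nonzero
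on $W$, so by the minimality of $W$ we have $(1\otimes\psi)\omega\ne0$ for some
$\omega\in\Xi$. The ring $\kappa\otimes K(\fq)$ is a domain, because $K$ is
algebraically closed. Hence each $y\in Y$ has zero image in it, that is,
$Y\subset\kappa\otimes(\fq\cap\T)$. Thus $\T_0\subset\fq\cap\T$. By
Theorem~\ref{thm:gab}, the subspace $\fq\cap\T$ is involutive, so it equals
$\T$.

It follows that $G$ is supported at the origin. So $\D'W$ is finite-dimensional,
and it is stable under $\T$.
\end{proof}

\begin{corollary}\label{cor:base}
If $K'\supset K$ is an algebraically closed differential extension, then
$\rho(V_{K'})=\rho(V)$.
\end{corollary}

\begin{proof}
A pair over $K$ extends to $K'$. Conversely, given a pair $(\T',W')$ over $K'$,
apply the lemma with $\kappa=K'$, $Y=\T'$, and $\Xi=W'$.
\end{proof}

\subsection{Generic germs}

Fix a nonempty open set $U_0\subset\Ei$ lying over a coordinate chart, on which
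all $P_i$ are trivial. Let $\fu$ be a maximal family of nonempty open subsets of
$U_0$ closed under finite intersections. By Zorn's lemma, every nonempty open
subset of $U_0$ belongs to such a family. By maximality, a dense open subset of
a member of $\fu$ is a member, and if $U_1\cup U_2\in\fu$, then $U_1\in\fu$ or
$U_2\in\fu$. Put
\[K_\fu=\varinjlim_{U\in\fu}\F(U),\qquad V_\fu=\varinjlim_{U\in\fu}\CL{}^1(U).\]

\begin{lemma}\label{lem:field}
The ring $K_\fu$, with the total derivatives, is an algebraically closed
differential field. Moreover,
\[\hH^q(\Lambda^pV_\fu)=\varinjlim_{U\in\fu}E_1^{p,q}(U),\qquad
\delta(V_\fu)\ge n-k+1,\qquad \rho(\E)=\min_{U_0,\,\fu}\rho(V_\fu).\]
\end{lemma}

\begin{proof}
For $f\in\F(U)$, the union of $\{f\ne0\}$ and the interior of $\{f=0\}$ is dense
in $U$. One of these two sets is in $\fu$, so $f$ is invertible or zero in
$K_\fu$.

An irreducible monic polynomial over $K_\fu$ has invertible discriminant. Hence
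its coefficients are defined, and its roots are simple, on an open subset of
some $\E_l$ whose preimage is in $\fu$. Take a maximal family of disjoint open
balls in this subset. Their union is dense, and on each ball there is a smooth
root. This gives a root in $K_\fu$.

Direct limits are exact. This gives the first formula, and turns \eqref{eq:res}
into a free resolution of $V_\fu$ of length $k-1$. Finally, an invariant pair on
$U\in\fu$ gives a pair over $K_\fu$. Conversely, a pair over $K_\fu$ is
described by finitely many identities and nonzero minors, so it is defined on a
member of $\fu$.
\end{proof}

We can now identify $\rho$ with the number described in the Introduction.

\begin{proposition}\label{prop:int}
For an analytic equation, $\rho$ is the least $r$ such that on some nonempty
open set there are functions $I_0,\dots,I_r$ with
\begin{equation}\label{eq:int}
dI_0\wedge\dots\wedge dI_r\ne0,\qquad \hd I_0\wedge\dots\wedge\hd I_r=0.
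\end{equation}
Furthermore, on some nonempty open set there are functions $I_1,\dots,I_\rho$
with independent horizontal differentials and a nowhere zero Cartan form
$\omega$, such that $L_X\omega=0$ for every Cartan field $X$ annihilating
$I_1,\dots,I_\rho$.
\end{proposition}

\begin{proof}
Suppose \eqref{eq:int} holds. We shrink the open set, renumber the functions and
discard some of them, which can only decrease $r$. In this way we arrange that
$\hd I_1,\dots,\hd I_r$ are independent and $\hd I_0=\sum_{j\ge1}a_j\hd I_j$.
The Cartan fields annihilating $I_1,\dots,I_r$ form an involutive bundle $\T$ of
rank $n-r$. They annihilate $I_0$, and also the $a_j$, because $\sum\hd
a_j\wedge\hd I_j=0$. So $\omega=dI_0-\sum a_jdI_j$ is a nowhere zero Cartan form
with $L_X\omega=0$ for $X\in\T$. Thus $\rho\le r$. It remains to find functions
satisfying \eqref{eq:int} with $r\le\rho$; the construction just made will then
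give the last assertion.

Choose $\fu$ with $\rho(V_\fu)=\rho$. By the proof of Lemma~\ref{lem:field}, the
germs of analytic functions form an algebraically closed differential subfield
of $K_\fu$, and $V_\fu$ is defined over it. By Corollary~\ref{cor:base}, there
is an analytic invariant pair $(\T,W)$ of corank $\rho$. The bundle $W$ is the
pullback of an analytic Pfaffian system on an open subset of some $\E_l$. For
$X\in\T$ and $\omega\in W$ we have $\omega(X)=0$ and $i_Xd\omega\in W$. Hence
vectors of $\T$ project to Cauchy characteristic vectors of this system.

Near a generic point, the Cauchy characteristics of a Pfaffian system form an
involutive distribution \cite[Chapter~II]{BCGGG}. The holomorphic Frobenius
theorem, applied in a complexification of $\E_l$, gives independent functions
$J_1,\dots,J_N$ whose differentials span its annihilator. They are annihilated
by $\T$, and $W\subset\langle dJ_1,\dots,dJ_N\rangle$. On a smaller open set the
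forms $\hd J_i$ have constant rank $r\le\rho$. Since $W\ne0$ has zero image in
$\hL^1$, we have $N>r$. Any $r+1$ of the $J_i$ satisfy \eqref{eq:int}.
\end{proof}

\section{Tensor products}\label{sec:tens}

In this section $K$ is an algebraically closed differential field.

\subsection{Dimension of submodules}

For irreducible varieties $Z,Z'\subset\CC^n$ one has $\dim(Z+Z')>\dim Z$, unless
$Z'$ lies in a translate of a linear subspace that stabilizes $Z$. The following
theorem is a noncommutative version of this elementary analogue of the
Cauchy--Davenport and Kneser inequalities.

\begin{theorem}\label{thm:cd}
For any nonzero modules $L$ and $V$,
\[\mu(L\otimes V)\ge\min\{\mu(L)+1,\ \rho(V)\}.\]
\end{theorem}

\begin{proof}
Put $r=\mu(L)$. By Lemma~\ref{lem:depth}(4), $\mu(L\otimes V)\ge r$. We assume
that equality holds and prove that $\rho(V)\le r$.

There is a finitely generated module $A$ of dimension $r$ with a nonzero map
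$\varphi\colon A\to L\otimes V$. Let $L_r$ be the sum of all finitely generated
submodules of $L$ of dimension at most $r$. Then $\mu(L/L_r)>r$, so
$\varphi(A)\subset L_r\otimes V$ by Lemma~\ref{lem:depth}(4). Hence we may
assume that $L$ is finitely generated and $\dim L=\mu(L)=r$.

\emph{Step 1: reduction to irreducible $A$ and $L$.} This is a Jordan--H\"older
argument modulo lower dimension (cf.\ \cite{CS}). Consider all collections
$(K',A,L,\varphi)$ in which $K'$ is a differential extension of $K$, the
$\D_{K'}$-modules $A$ and $L$ are finitely generated,
\[\dim A\le r,\qquad \dim L\le r\le\mu(L),\]
and $\varphi\colon A\to L\otimes_{K'}V_{K'}$ is a nonzero homomorphism. Fix one
for which $e(A)+e(L)$ is least. By Lemma~\ref{lem:depth}(4), extending scalars
to any $K''\supset K'$ gives another such collection, with the same
multiplicities.

Suppose that a submodule $B\subset A_{K''}$ has $0<e(B)<e(A)$. Then $\varphi$ is
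nonzero on $B$ or factors through $A_{K''}/B$, contrary to minimality. Suppose
next that $B\subset L_{K''}$ has $0<e(B)<e(L)$. Enlarging $B$ without changing
$e(B)$, we may assume that $\mu(L_{K''}/B)\ge r$. Then $\varphi$ takes values in
$B\otimes_KV$ or gives a nonzero map to $(L_{K''}/B)\otimes_KV$, which is again
impossible. The image of a nonzero map $A_{K''}\to L_{K''}$ has positive
multiplicity, since $\mu(L_{K''})\ge r$. We conclude:
\begin{equation}\label{eq:iso}
\text{a nonzero map $A_{K''}\to L_{K''}$ has kernel and cokernel of dimension
$<r$.}
\end{equation}

\emph{Step 2: a pencil of homomorphisms.} Let $K_1$ be the field of fractions of
the symmetric algebra of $V_{K'}\oplus V_{K'}$ over $K'$. The operators
$\partial_i$ extend to commuting derivations of $K_1$, and the two inclusions
$v,w\colon V_{K'}\to K_1$ are $\D_{K'}$-linear. The maps $(1\otimes v)\varphi$
and $(1\otimes w)\varphi$ extend to nonzero $\D_{K_1}$-linear maps
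$T_v,T_w\colon A_{K_1}\to L_{K_1}$. Let $s,t$ be central variables, and put
\[C=\coker\bigl(sT_v+tT_w\colon A_{K_1}[s,t]\to L_{K_1}[s,t]\bigr)
=\bigoplus_{j\ge0}C_j,\]
the grading being by degree in $s,t$. Filter $\D_{K_1}[s,t]$ by giving $s$ and
$t$ order zero. A good filtration of $L$ induces one on $C$. The module $G=\gr
C=\bigoplus_j\gr C_j$ over $K_1[\xi,s,t]$ is a quotient of $(\gr L_{K_1})[s,t]$.

Choose a minimal prime $\fp\subset K'[\xi]$ of $\gr L$, of dimension $r$, and let
$\kappa_0$ be its residue field. As $K_1$ is purely transcendental over $K'$,
the ideal $\fp_1=\fp K_1[\xi]$ is a minimal prime of $\gr L_{K_1}$ of dimension
$r$. Its residue field $\kappa$ is the field of fractions of the symmetric
algebra of $\kappa_0\otimes_K(V\oplus V)$ over $\kappa_0$.

Let $\ell$ denote the length of the graded module at $\fp_1$. By \eqref{eq:iso},
\[\ell(A_{K_1})=\ell(L_{K_1})=:\ell_0>0.\]
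Since $C_j$ is the cokernel of a map $A_{K_1}^j\to L_{K_1}^{j+1}$, we have
$\ell(C_j)\ge\ell_0$. For $j\ge1$ we have $C_j/tC_{j-1}\cong\coker T_v$, so
$\ell(C_j)\le\ell(C_{j-1})$. Therefore $\ell(C_j)=\ell_0$ for all $j$.

Consequently, the finitely generated graded $\kappa[s,t]$-module
$G\otimes_{K_1[\xi]}\kappa$ has all its homogeneous components nonzero and of
bounded dimension. Its support in $\mathbb{P}^1_\kappa$ is finite and nonempty.
Let $\Phi\in\kappa[s,t]$ be the squarefree binary form that defines this
support, normalized so that its first nonzero coefficient is $1$.

\emph{Step 3: the coefficients of $\Phi$ are first integrals.} For $f\in\fp$ put
$H_f=\{f,\cdot\}$. This derivation of $K_1[\xi,s,t]$ annihilates $s,t$ and
preserves $K'[\xi]$ and $K_1[\xi]$. An irreducible factor of $\Phi$ defines a
prime $\mathfrak{P}\subset K_1[\xi,s,t]$ that is minimal among the primes over
$\fp_1$ in the support of $G$. Since $\fp_1$ is minimal in the support of $\gr
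L_{K_1}$, the prime $\mathfrak{P}$ is minimal in the whole support of $G$.

By Theorem~\ref{thm:gab}, $H_f\mathfrak{P}\subset\mathfrak{P}$. So $H_f$
preserves $\fp_1$ and $\fp$, and induces a derivation of $\kappa$ that preserves
$\kappa_0$. Acting on the coefficients, it preserves the ideal generated by each
irreducible factor of $\Phi$. Hence $H_f\Phi$ is a scalar multiple of $\Phi$,
and the normalization gives $H_f\Phi=0$.

\emph{Step 4: some coefficient of $\Phi$ is not in $\kappa_0$.} For
$c\in\mathbb{Q}$, the substitution $(v,w)\mapsto(v+cw,w)$ is a differential
automorphism of $K_1$ over $K'$. It takes $sT_v+tT_w$ to $sT_v+(t+cs)T_w$, and
therefore takes $\Phi(s,t)$ to a multiple of $\Phi(s,t+cs)$. Similarly,
exchanging $v$ and $w$ takes $\Phi(s,t)$ to a multiple of $\Phi(t,s)$. These
automorphisms fix $\kappa_0$. If $\Phi$ were in $\kappa_0[s,t]$, its roots would
form a nonempty finite subset of the projective line invariant under $t\mapsto
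t+cs$ and $s\leftrightarrow t$. There is no such subset.

\emph{Step 5: linearization.} We have found $\lambda\in\kappa\setminus\kappa_0$
with $H_f\lambda=0$ for all $f\in\fp$. The extension $\kappa/\kappa_0$ is purely
transcendental of characteristic zero, so the differential
\[d\lambda\in\Omega_{\kappa/\kappa_0}=(\kappa\otimes_KV)\oplus(\kappa\otimes_KV)\]
is nonzero. The derivation $H_f$ acts on $\Omega_{\kappa/\kappa_0}$ by the Lie
derivative and annihilates $d\lambda$. For $m\in V$ we have
$H_f(v(m))=\sum_if_{\xi_i}v(\partial_im)$, where $f_{\xi_i}\in\kappa_0$ is the
image of $\partial f/\partial\xi_i$, and likewise for $w$. So $H_f$ acts on each
of the two summands by
\[c\otimes m\mapsto H_f(c)\otimes m+\sum_if_{\xi_i}c\otimes\partial_im.\]
Let $\omega$ be a nonzero component of $d\lambda$, and $W\subset V$ the smallest
subspace with $\omega\in\kappa\otimes W$. Reducing $H_f\omega=0$ modulo
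$\kappa\otimes W$ gives $\sum_if_{\xi_i}\bar\partial_i\omega=0$. By the Jacobian
criterion, the vectors $(f_{\xi_1},\dots,f_{\xi_n})$, $f\in\fp$, span a subspace
of $\kappa^n$ of dimension $n-r$. Lemma~\ref{lem:desc} yields $\rho(V)\le r$.
\end{proof}

\subsection{Cohomology of tensor powers}

\begin{theorem}\label{thm:pow}
Let $V$ be a nonzero module with $\delta(V)\ge b$ and $\rho(V)\ge r$, and let
$p\ge1$.
\begin{enumerate}
\item If $A$ is finitely generated and
\[\dim A<f_p(q):=\min\{r-q,\ b+p-1-2q\},\]
then $\Ext^q_\D(A,V^{\otimes p})=0$.
\item If $q<\min\{r,\ b-1+\lceil p/2\rceil\}$, then $\hH^q(V^{\otimes p}\otimes
Q)=0$ for every module $Q$.
\end{enumerate}
The same holds for the direct summand $\Lambda^pV$ of $V^{\otimes p}$.
\end{theorem}

\begin{proof}
(1) We use induction on $p$. The case $p=1$ follows from
Lemma~\ref{lem:depth}(2). Suppose the assertion holds for $p$, and let
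$I^\bullet$ be the minimal injective resolution of $V^{\otimes p}$. We claim
that
\begin{equation}\label{eq:inj}
\mu(I^c)\ge f_p(c)\quad\text{for all }c\ge0.
\end{equation}
Assume this for all indices smaller than $c$, and let $\dim A<f_p(c)$. Since
$f_p$ is decreasing, $\Hom_\D(A,I^j)=0$ for $j<c$. So, with $Z^c=\ker(I^c\to
I^{c+1})$, we get $\Hom_\D(A,Z^c)=\Ext^c_\D(A,V^{\otimes p})=0$. As $Z^c$ is
essential in $I^c$, the claim follows.

The complex $I^\bullet\otimes V$ is a resolution of $V^{\otimes(p+1)}$. Hence it
suffices to show that $\Ext^j_\D(A,I^c\otimes V)=0$ whenever $\dim
A<f_{p+1}(c+j)$. If $j\ge1$, then
\[f_{p+1}(c+j)\le f_p(c)-j\le\delta(I^c\otimes V)-j\]
by \eqref{eq:inj} and Lemma~\ref{lem:depth}(1),(3), and
Lemma~\ref{lem:depth}(2) applies. If $j=0$, then by Theorem~\ref{thm:cd}
\[f_{p+1}(c)\le\min\{f_p(c)+1,\ r\}\le\mu(I^c\otimes V),\]
so $\Hom_\D(A,I^c\otimes V)=0$.

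(2) For $p=1$ use Lemma~\ref{lem:depth}(1),(2). For $p\ge2$ let $I^\bullet$ be
the minimal injective resolution of $V^{\otimes(p-1)}$. If $\hH^q(V^{\otimes
p}\otimes Q)\ne0$, then $\hH^j(I^c\otimes V\otimes Q)\ne0$ for some $c,j$ with
$c+j=q$. Applying Lemma~\ref{lem:depth} to the factor $V$ and to the factor
$I^c$, we obtain
\[j\ge b,\qquad j\ge\mu(I^c)\ge\min\{r-c,\ b+p-2-2c\}.\]
So either $q\ge r$, or $2q=j+(j+2c)\ge2b+p-2$.
\end{proof}

\section{Applications to the $\mathcal{C}$-spectral sequence and
$\mathcal{C}$-cohomology}\label{sec:appl}

\subsection{Main theorems}

Let $\E$ be an equation whose compatibility complex has $k\le n$ terms, and let
$\rho$ be its Darboux index. By \eqref{eq:chain} and Lemma~\ref{lem:field},
$n-k+1\le\rho\le n$. Define $\nu_p$ by \thetag{$*$}.

\begin{theorem}\label{thm:main}
Let $p\ge1$.
\begin{enumerate}
\item If $q<\nu_p$, then for every open set $U$ all elements of $E_1^{p,q}(U)$
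are generically trivial.
\item If $\rho>n-k+1$ and $p\ge3$, then $E_1^{p,n-k+1}(U)=0$ for every open set
$U$, including $U=\Ei$.
\item If $\E$ is analytic and $\nu_p=\rho$, then for some nonempty open set $U$
the group $E_1^{p,\rho}(U)$ contains a nowhere trivial class.
\end{enumerate}
The condition $\nu_p=\rho$ holds for all $p\ge2k-1$.
\end{theorem}

\begin{proof}
(1) Given a nonempty open subset of $U$, shrink it and choose $\fu$ containing
it. By Lemma~\ref{lem:field} and Theorem~\ref{thm:pow}(2), with $b=n-k+1$ and
$r=\rho$, we have $\hH^q(\Lambda^pV_\fu)=0$. So any given class vanishes on a
member of $\fu$.

(2) The group $E_1^{p,n-k+1}(U)$ is a direct summand of
$\hH^{n-k+1}(\CL{}^1\otimes\CL{p-1}^{p-1})$ over $U$. By \eqref{eq:verb}, the
latter is a space of sections of $\hat P_{k-1}\otimes\CL{p-1}^{p-1}$. By (1),
the section corresponding to a class vanishes on a dense set. Hence it is zero.

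(3) We build cocycles from invariants, as in \cite{AK,Fro}; the difficulty is to
show that they are not exact. Take $I_1,\dots,I_\rho$ and $\omega$ from
Proposition~\ref{prop:int}, on a small open set $U$. Adding some of the
independent variables, complete the $I_a$ to $n$ functions whose horizontal
differentials form a basis of $\hL^1$. The dual Cartan fields $X_1,\dots,X_n$
commute, and $X_i\omega=0$ for $i>\rho$.

Below, $\sigma$ is a multi-index in $1,\dots,\rho$. The forms $X_\sigma\omega$
are annihilated by the $X_i$ with $i>\rho$. For $\fu\ni U$ they span the module
$\D\omega\subset V_\fu$, which is infinite-dimensional because
$\mu(V_\fu)\ge n-k+1\ge1$. After shrinking $U$, the exterior product $\Theta$ of
some $p$ of them is nowhere zero. Put
\[\alpha=\hd I_1\wedge\dots\wedge\hd I_\rho\otimes\Theta,\qquad
g_c=\exp(c_1I_1+\dots+c_\rho I_\rho),\quad c\in\CC^\rho.\]
All the forms $g_c\alpha$ are $\hd$-closed. We show that one of them is nowhere
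trivial.

Suppose that each $g_c\alpha$ is exact on some nonempty open set. The open sets
have a countable base, and $\CC^\rho$ is not a countable union of proper
algebraic subsets. Hence there are a nonempty open set $U'\subset U$, an integer
$N$, and a Zariski dense set $S\subset\CC^\rho$ with the following property. For
all $c\in S$ we have $g_c\alpha=\hd\eta_c$ on $U'$, where $\eta_c$ involves only
the basic Cartan forms of order at most $N$, with arbitrary coefficients.

Choose $\fu\ni U'$, and write $K=K_\fu$, $L=\Lambda^pV_\fu$. The $\eta_c$ lie in
one finite-dimensional $K$-space. So the family $(\eta_c)$ is a cochain with
coefficients in $L\otimes K^S$, where $K^S$ is the direct product of copies of
$K$. Its differential is $\alpha\otimes(g_c)_{c\in S}$.

Consider the module $Q=\D/\sum_{i>\rho}\D X_i$, with $K$-basis $\{X_\sigma\}$,
and the homomorphism
\[\iota\colon Q\to K^S,\qquad \sum_\sigma a_\sigma X_\sigma\mapsto
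\Bigl(g_c\sum_\sigma a_\sigma c^\sigma\Bigr)_{c\in S}.\]
It is injective, since $S$ is Zariski dense. As $\nu_p=\rho$,
Theorem~\ref{thm:pow}(2) gives $\hH^{\rho-1}(L\otimes\coker\iota)=0$. Therefore
the map $\hH^\rho(L\otimes Q)\to\hH^\rho(L\otimes K^S)$ is injective, and the
cocycle $\alpha\otimes1$ with coefficients in $L\otimes Q$ is exact. Taking the
coefficient of $\hd I_1\wedge\dots\wedge\hd I_\rho$, we get
\[\Theta\otimes1=X_1z_1+\dots+X_\rho z_\rho,\qquad z_a\in L\otimes Q.\]
The additive map $L\otimes Q\to L$, $l\otimes X_\sigma\mapsto(-1)^{|\sigma|}
X_\sigma l$, annihilates the right-hand side and takes the left-hand side to
$\Theta\ne0$. This is a contradiction.

Finally, if $p\ge2k-1$, then $n-k+\lceil p/2\rceil\ge n\ge\rho$.
\end{proof}

Together with Proposition~\ref{prop:int}, the theorem gives a criterion for the
lowest line not covered by the $k$-line theorem.

\begin{corollary}
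For an analytic equation the following conditions are equivalent:
\begin{enumerate}
\item $E_1^{p,n-k+1}(U)\ne0$ for some $p\ge3$ and some open set $U$;
\item for every $p\ge1$ there is an open set $U$ with $E_1^{p,n-k+1}(U)\ne0$;
\item on some nonempty open set there are $n-k+2$ independent functions whose
horizontal differentials are linearly dependent. \qed
\end{enumerate}
\end{corollary}

\begin{remark}\label{rem:hyp}
Analyticity is needed only for the complex Frobenius theorem. Part (3) holds for
a smooth equation if it has a real invariant pair of corank $\rho$.

The compatibility complex enters parts (1) and (3) only through the bound
$\delta(V_\fu)\ge n-k+1$. If $\rho\ge1$, then $\mu(V_\fu)\ge1$. For the
injective hull $I$ of $V_\fu$ and any right module $B$, we then have
$\Tor_n^\D(B,V_\fu)\subset\Tor_n^\D(B,I)=0$, that is, $\delta(V_\fu)\ge1$. So
(1) and (3) hold with $k=n$ for every equation with $\rho\ge1$, whatever its
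compatibility complex. The analytic equations not covered are those with a
nonconstant local first integral.
\end{remark}

We turn to the $\mathcal{C}$-cohomology. Let $a=\max_\fu\dim V_\fu$. This is the
largest dimension of the complex affine characteristic variety at generic
points; for a determined system, $a=n-1$.

\begin{theorem}\label{thm:kras}
If $p\ge1$ and $a<\min\{\rho-q,\ n-k+p-2q\}$, then all elements of
$\hH^q(\Dv(\CL{p}^p))$ are generically trivial. If in addition $q=0$, this group
is zero.
\end{theorem}

\begin{proof}
By \eqref{eq:res} and \eqref{eq:verb}, the direct limit of these groups over
$\fu$ is $\Ext^q_\D(V_\fu,\Lambda^pV_\fu)$, which is zero by
Theorem~\ref{thm:pow}(1). For $q=0$ the classes are sections of
$P_0\otimes\CL{p}^p$, and a section that vanishes on a dense set is zero.
\end{proof}

Theorem~\ref{thm:pow} can also be applied to the symbol, and then it gives
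vanishing at all points. Suppose that the modules $F_l\subset\CL{}^1$ of Cartan
forms of order at most $l$ are subbundles, as they are for a formally integrable
equation. The \emph{symbol module} at $\theta\in\Ei$ is the graded
$\CC[\xi]$-module $N_\theta=\bigoplus_l(F_l/F_{l-1})_\theta$. We regard
$\CC[\xi]$ as the ring $\D$ for $K=\CC$ with zero derivations. Then
$\delta(N_\theta)$ is the depth of $N_\theta$. The number $n-\rho(N_\theta)$ is
the largest dimension of a space of linear forms annihilating a nonzero element
of $N_\theta$: take a common eigenvector of $\T$ in $W$ and pass to its top
homogeneous component.

\begin{theorem}\label{thm:symb}
If $\delta(N_\theta)\ge b$ and $\rho(N_\theta)\ge r$ for all $\theta\in\Ei$,
then $E_1^{p,q}=0$ for $p\ge1$ and $q<\min\{r,\ b-1+\lceil p/2\rceil\}$.
\end{theorem}

\begin{proof}
Filter $\hL^q\otimes\CL{p}^p$ by the total order of the Cartan factors minus
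$q$. The associated graded complex is a direct sum of complexes of vector
bundles, with $\F$-linear differential. Its fibre at $\theta$ computes
$\hH^\bullet(\Lambda^pN_\theta)$, so by Theorem~\ref{thm:pow}(2) it is exact in
the stated degrees. A complex of vector bundles that is fibrewise exact at some
term is exact there on smooth sections. Thus every cocycle of such a degree is
cohomologous to one of lower filtration, and by induction to zero.
\end{proof}

\subsection{Example: Evolution systems and Yang--Mills equations}

Let $u_t=f$ be an evolution system in $n-1$ space variables, of order $m\ge2$.
Suppose that the principal symbol of $\ell_f$ has nonzero determinant, as a
polynomial in $\xi$, on a dense open set. Filter $V_\fu$ by the order in the
space derivatives. A nonzero Cartan field raises the order of every nonzero
element: by $m$ if it involves $D_t$, and by $1$ otherwise. Hence $\rho=n$. Here
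$k=2$ and $a=n-1$. Theorems~\ref{thm:main}(2) and~\ref{thm:kras} give
$E_1^{p,n-1}=0$ for $p\ge3$ and $\hH^0(\Dv(\CL{p}^p))=0$ for $p\ge2$. This
recovers the results on evolution equations in \cite{Verb,Ges}.

For the Yang--Mills equations in dimension $n\ge3$, the symbol module is a sum
of copies of the module $N$ in the sequence
\[0\to S\xrightarrow{\ \xi\ }S^n\xrightarrow{\ |\xi|^2-\xi\xi^{\mathsf T}\ }
S^n\to N\to0,\qquad S=\CC[\xi].\]
Let $R=S$, or $R=S/(X)$ for a nonzero linear form $X$. In $R$ we have
$|\xi|^2\ne0$, and the $\xi_i$ have no common factor. So every solution $h\in
R^n$ of $|\xi|^2h=(\xi\cdot h)\xi$ lies in $R\xi$. For $R=S$ this shows that the
sequence is exact, so $\delta(N)\ge n-2$. For $R=S/(X)$ it shows that
$\Tor_1^S(N,S/(X))=0$, so $X$ is injective on $N$ and $\rho(N)=n$. By
Theorem~\ref{thm:symb},
\[E_1^{p,n-2}=0\quad\text{for }p\ge3,\qquad E_1^{p,n-1}=0\quad\text{for }p\ge5.\]

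\subsection{Example: The linear KdV hierarchy}

We show that $\nu_p$ cannot be increased. Consider a linear system with constant
coefficients for which $\CL{}^1=\F\otimes_\CC N$, where $N$ is the coordinate
ring of an irreducible variety $Z\subset\CC^n$ and $\delta(N)\ge n-k+1\ge1$. A
linear form has an eigenvector in the domain $N$ only if it is constant on $Z$.
So, by Corollary~\ref{cor:base}, $\rho=\rho(N)$ is the dimension of the affine
hull of $Z$.

\begin{lemma}\label{lem:const}
If a nonempty fibre of the addition map $Z^p\to\CC^n$ has codimension at most
$\nu_p$ in $Z^p$, then $E_1^{p,\nu_p}$ contains a nowhere trivial class.
\end{lemma}

\begin{proof}
Let the fibre lie over $-c$. The module $L=\Lambda^pN$ is finitely generated and
faithful over the ring of symmetric functions on $Z^p$. The groups
$\hH^q(L\otimes\CC e^{c\cdot x})$ are the Koszul cohomology of $L$ with respect
to the equations of the fibre. The first nonzero one occurs in the degree equal
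to the grade of their ideal on $L$, which does not exceed its height
\cite[Sections~1.2 and~1.6]{BH}. By Theorem~\ref{thm:pow}(2) over $\CC$, this
degree is exactly $\nu_p$. The same theorem, applied to $Q=\F(U)/\CC e^{c\cdot
x}$, shows that
\[\hH^{\nu_p}(L\otimes\CC e^{c\cdot x})\to\hH^{\nu_p}(L\otimes\F(U))
=E_1^{p,\nu_p}(U)\]
is injective for every nonempty open set $U$.
\end{proof}

\begin{theorem}
Let $2\le k\le n$ and $n-k+1\le\rho\le n$. There is an analytic equation with
these values of $n$, $k$, $\rho$ such that $E_1^{p,\nu_p}$ contains a nowhere
trivial class for every $p\ge1$.
\end{theorem}

\begin{proof}
Put $m=\rho-n+k$. Take independent variables $t_1,\dots,t_m$,
$y_1,\dots,y_{n-k}$, $z_1,\dots,z_{n-\rho}$, and the system
\[u_{t_j}=\partial_{t_1}^{2j-1}u\quad(2\le j\le m),\qquad
u_{z_i}=0\quad(1\le i\le n-\rho).\]
Use $u$ and its first $2m-2$ derivatives in $t_1$ as unknowns. The system is
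then given by $k-1$ commuting first order operators, namely $\partial_{z_i}$ and
$\partial_{t_j}-B_j(\partial_{t_m})$ for $j<m$, with suitable matrices $B_j$.
Their Koszul complex is a compatibility complex with $k$ terms. Here
\[Z=\{(\lambda,\lambda^3,\dots,\lambda^{2m-1})\}\times\CC^{n-k}\times\{0\},\]
and the affine hull of $Z$ has dimension $\rho$.

The fibre of $Z^p\to\CC^n$ over $0$ is defined by $\rho$ equations. It also
contains the set on which the components in $\CC^{n-k}$ have zero sum and
\[\lambda_1+\lambda_2=\lambda_3+\lambda_4=\dots=0,\]
the last equation being $\lambda_p=0$ if $p$ is odd. This set has codimension
$n-k+\lceil p/2\rceil$. So the fibre has codimension at most $\nu_p$, and
Lemma~\ref{lem:const} applies.
\end{proof}

\begin{remark}\label{rem:fro}
The systems $u_{ij}=f_{ij}$, $1\le i<j\le3$, of \cite{Fro} have $n=k=3$. When
$\rho=3$, Theorem~\ref{thm:main} gives $E_1^{p,1}=0$ for $p\ge3$, and generic
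triviality of $E_1^{p,2}$ for $p\ge5$. In \cite{Fro} the vanishing of
$E_1^{p,2}$ is stated for all $p\ge3$, provided the Laplace sequences do not
terminate. The following example appears to contradict that range.

For distinct real $a_1,a_2,a_3$, consider $u_{ij}=(u_i-u_j)/(a_i-a_j)$. The
Laplace transformations $u\mapsto u_j-u/(a_i-a_j)$ are invertible and take this
system to itself. Here $Z$ is the curve $\xi_i=(\lambda-a_i)^{-1}$, so $\rho=3$
and $\nu_4=2$. The four points of $Z$ given by the roots of a quartic
$h(\lambda)$ have the sum $(-h'(a_i)/h(a_i))_i$. For
\[h=\sum_i\gamma_i\prod_{j\ne i}(\lambda-a_j)^2,\qquad
\gamma_1\gamma_2\gamma_3\ne0,\]
this sum does not depend on $(\gamma_1:\gamma_2:\gamma_3)$. We obtain a fibre of
codimension at most two, and $E_1^{4,2}\ne0$ by Lemma~\ref{lem:const}.
\end{remark}

\subsection{Example: Degenerating coefficients}

Finally, we show that Theorem~\ref{thm:main}(2) does not extend to the next
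line. Take independent variables $x,t,s$, the function $g(s)=e^{-1/s^2}$ with
$g(0)=0$, and the operator $B(u^0,u^1,u^2)=(u^1,u^2,u^0_x)$. Then
$B^3=\partial_x$, and $B$, $B^2$ have order one. Consider the system
\begin{equation}\label{eq:deg}
u_t=g\,Bu,\qquad u_s=g'\,(tB+B^2)u.
\end{equation}
The two operators defining it commute, and their Koszul complex is a
compatibility complex with $k=3$. We have $\CL{}^1=\F\otimes\CC[\lambda]$, where
$D_x$, $D_t$, $D_s$ act on the second factor as multiplication by $\lambda^3$,
$g\lambda$, $g'(t\lambda+\lambda^2)$. For $s\ne0$, in the variables $x$,
$tg(s)$, $g(s)$ the system has constant coefficients, with
$Z=\{(\lambda^3,\lambda,\lambda^2)\}$. Hence $\rho=3$, and $E_1^{p,2}$ consists
of generically trivial classes for $p\ge5$.

\begin{proposition}
For the system \eqref{eq:deg}, $E_1^{p,2}\ne0$ for all $p\ge3$.
\end{proposition}

\begin{proof}
Identify $L=\Lambda^p\CC[\lambda]$ with the skew-symmetric polynomials in
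$\lambda_1,\dots,\lambda_p$. Let $\Theta\in L$ be the Vandermonde determinant,
and put $\beta=dx\otimes\Theta$. The coefficients of $\hd\beta$ are multiples of
$g$ and $g'$. So the form $\alpha$ equal to $\hd\beta$ for $s>0$ and to zero for
$s\le0$ is a smooth cocycle.

Suppose that $\alpha=\hd\eta$. By Theorem~\ref{thm:main}(2), $E_1^{p,1}$
vanishes on each of the sets $s>0$ and $s<0$. Hence the $dx$-component $\eta_x$
of $\eta$ has the form $\Theta+D_x\zeta_+$ for $s>0$, and $D_x\zeta_-$ for
$s<0$.

Put $\tau=\lambda_1^3+\dots+\lambda_p^3$. The graded $\CC[\tau]$-module $L$ is
torsion-free, hence free, and $\Theta$ has the lowest degree in $L$. So there is
a $\CC[\tau]$-linear map $L\to\CC[\tau]$ taking $\Theta$ to $1$. Composing it
with $h\otimes\tau^j\mapsto(-D_x)^jh$, we get a map
$\varepsilon\colon\F\otimes L\to\F$ that commutes with restriction to open sets
and annihilates the image of $D_x$. The smooth function $\varepsilon(\eta_x)$
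equals $1$ for $s>0$ and $0$ for $s<0$, which is impossible.
\end{proof}

\begin{thebibliography}{99}

\bibitem{AJ} I.~M. Anderson and M.~Jur\'a\v{s}, \emph{Generalized Laplace
invariants and the method of Darboux}, Duke Math. J. \textbf{89} (1997),
351--375.

\bibitem{AK} I.~M. Anderson and N.~Kamran, \emph{The variational bicomplex for
hyperbolic second-order scalar partial differential equations in the plane},
Duke Math. J. \textbf{87} (1997), 265--319.

\bibitem{Bjo} J.-E. Bj\"ork, \emph{Rings of differential operators},
North-Holland, Amsterdam, 1979.

\bibitem{BH} W.~Bruns and J.~Herzog, \emph{Cohen--Macaulay rings}, Cambridge
Univ. Press, 1993.

\bibitem{BCGGG} R.~L. Bryant, S.~S. Chern, R.~B. Gardner, H.~L. Goldschmidt, and
P.~A. Griffiths, \emph{Exterior differential systems}, Springer, New York, 1991.

\bibitem{BG} R.~L. Bryant and P.~A. Griffiths, \emph{Characteristic cohomology
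of differential systems, I: General theory}, J. Amer. Math. Soc. \textbf{8}
(1995), 507--596.

\bibitem{CS} P.~J. Cassidy and M.~F. Singer, \emph{A Jordan--H\"older theorem
for differential algebraic groups}, J. Algebra \textbf{328} (2011), 190--217.

\bibitem{Fro} S.~Froehlich, \emph{The variational bi-complex for systems of
semi-linear hyperbolic PDEs in three variables}, SIGMA \textbf{14} (2018), 096;
arXiv:1712.03068.

\bibitem{Gab} O.~Gabber, \emph{The integrability of the characteristic variety},
Amer. J. Math. \textbf{103} (1981), 445--468.

\bibitem{Ges} D.~Gessler, \emph{On the Vinogradov $\mathcal{C}$-spectral
sequence for determined systems of differential equations}, Differential Geom.
Appl. \textbf{7} (1997), 303--324.

\bibitem{KKV} P.~Kersten, I.~Krasil'shchik, and A.~Verbovetsky, \emph{On the
integrability conditions for some structures related to evolution differential
equations}, Acta Appl. Math. \textbf{83} (2004), 167--173; arXiv:math/0310451.

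\bibitem{Kras} I.~S. Krasil'shchik, \emph{Some new cohomological invariants for
nonlinear differential equations}, Differential Geom. Appl. \textbf{2} (1992),
307--350.

\bibitem{SZ} V.~V. Sokolov and A.~V. Zhiber, \emph{On the Darboux integrable
hyperbolic equations}, Phys. Lett. A \textbf{208} (1995), 303--308.

\bibitem{Tsu} T.~Tsujishita, \emph{Homological method of computing invariants of
systems of differential equations}, Differential Geom. Appl. \textbf{1} (1991),
3--34.

\bibitem{Verb} A.~Verbovetsky, \emph{Notes on the horizontal cohomology},
Secondary Calculus and Cohomological Physics, Contemp. Math., vol.~219, Amer.
Math. Soc., 1998, pp.~211--231; arXiv:math/9803115.

\bibitem{Vin} A.~M. Vinogradov, \emph{The $\mathcal{C}$-spectral sequence,
Lagrangian formalism, and conservation laws, I, II}, J. Math. Anal. Appl.
\textbf{100} (1984), 1--129.

\end{thebibliography}

\end{document}
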